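\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newtheorem{remark}{Remark}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ex}{\mathcal{E}}
\newcommand{\CV}{\mathrm{CV}}
\newcommand{\tmax}{t_{\max}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A Short Proof of Risk Consistency for the Cross-Validated Lasso}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

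\begin{abstract}
The lasso is usually tuned by cross-validation and then refitted on the whole
sample. Homrighausen and McDonald bounded the excess risk of this procedure over
the linear oracle, for high-dimensional random design and without a linear
model. We give a short, self-contained proof of their theorem. The held-out
error of an empirical risk minimizer is never below its training error, and
this places the excess risk under a single nonnegative random variable whose
mean is easy to bound. The resulting inequality has explicit constants and a
smaller power of $\log p$. It also does not require large validation sets, so
it covers leave-one-out cross-validation, which their theorem left open. The
group lasso and the square-root lasso need no further argument.

\medskip
\noindent{\it Key words and phrases:} Leave-one-out; Linear oracle;
Persistence; Tuning parameter selection
\end{abstract}

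\section{Introduction}
\label{sec:intro}

Since the work of \citet{Tib96}, the lasso has been a standard tool for
regression with many predictors. Given a response $Y\in\R^n$, a design matrix
$\mathbb{X}\in\R^{n\times p}$, and a radius $t\ge0$, its constrained form is
\begin{equation}
  \label{eq:lasso}
  \hat\beta_t\in\argmin_{\beta\in\B_t}\frac1n\norm{Y-\mathbb{X}\beta}_2^2,
  \qquad \B_t:=\{\beta\in\R^p:\norm{\beta}_1\le t\}.
\end{equation}
\citet{GR04} showed that, along deterministic radii $t_n=o((n/\log p)^{1/4})$,
the lasso asymptotically predicts as well as the best vector in $\B_{t_n}$.
This property is called risk consistency, or persistence, and it does not
require a linear regression function.

In applications the radius is chosen by cross-validation. \citet{HM17},
extending \citet{HM13}, proved that risk consistency survives this choice. The
difficulty is that cross-validation scores estimators fitted on subsamples,
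whereas the reported estimator is fitted on all of the data at a random radius.
In this paper we show that one deterministic inequality removes this
difficulty.

\subsection{Overview of results}

Our subject is the main theorem of \citet{HM17}: the excess risk bound stated
in their Section~3.2 and proved in their appendix. (Their Section~3.1 contains
a separate result for sparse linear models, which we do not treat.) Their proof
splits the excess risk into four terms, splits two of these again, and applies
Markov's inequality three times. The required moments come from Nemirovski's
inequality and a maximal inequality for Orlicz norms.

We use no such decomposition. The cross-validation curve lies above the
training error at every radius, so, up to one deviation term, it lies above the
risk of the refitted lasso. It therefore suffices to bound the curve at one
deterministic radius, where its mean follows from independence. The only
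concentration result needed is the usual exponential moment bound for a
maximum, which we prove in full.

This gives Theorem~\ref{thm:main}, from which the theorem of \citet{HM17}
follows by substitution (Corollary~\ref{cor:HM}). Their printed inequality
omits a multiplicative constant. We supply it, show that it cannot be omitted
in general, and say when it may be taken to be one. For $K$-fold
cross-validation we obtain the growth rate of \citet{GR04} for every
$2\le K\le n$ (Corollary~\ref{cor:kfold}).

\subsection{Related work and outline of the paper}

The comparison of held-out and training error is not new. \citet{KR99} proved
it for leave-one-out cross-validation of a training error minimizer, and
\citet{Cor10} proved it for symmetric cross-validation schemes. Both combine it
with a Markov-type argument, and we take that idea from them as well. Their aim
is to estimate the risk of a minimizer over one fixed class. Our contribution
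is to use the comparison at all radii simultaneously, so that it controls the
selection of the class and the refit. The reduction to a sample covariance
matrix comes from \citet{GR04} and is also used by \citet{HM17}. The method of
Lemma~\ref{lem:max} is standard \citep[see][Chapter~2]{BLM13}.

Other results on the cross-validated lasso concern different procedures or
stronger models. \citet{WR09} prove persistence when the radius is chosen on a
held-out sample, and \citet{LM12} give oracle inequalities for estimators built
from the subsample fits. \citet{HM14} treat leave-one-out cross-validation with
$p<n$. Under a linear model, \citet{CJ15} analyze a variant of two-fold
cross-validation, and \citet{CLC21} obtain nearly optimal sparse rates for
fixed $K$. \citet{MM21} and \citet{ZJ26} study Gaussian designs with $p$
proportional to $n$. We know of no earlier simplification of the proof in
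\citet{HM17}.

Section~\ref{sec:notation} fixes notation, Section~\ref{sec:main} states the
results, and Section~\ref{sec:discussion} discusses their scope. Complete
proofs are in Appendix~\ref{sec:appendix}.

\section{Notation and definitions}
\label{sec:notation}

\subsection{Preliminaries}

The observations $Z_i=(Y_i,X_i^\top)^\top$, $i=1,\dots,n$, are independent
copies of a square-integrable vector $\mathcal{Z}=(\mathcal{Y},\mathcal{X}^\top)^\top$
with law $\mu_n$ on $\R^{p+1}$, where $p=p_n\ge2$. Coordinates are numbered
$0,\dots,p$, with the response first. The risk of $\beta$ and its empirical
risk on a nonempty set $S\subseteq\{1,\dots,n\}$ are
\[
  R(\beta):=\E(\mathcal{Y}-\mathcal{X}^\top\beta)^2,\qquad
  \hat R_S(\beta):=\frac1{|S|}\sum_{i\in S}(Y_i-X_i^\top\beta)^2 .
\]
For an estimator $\hat\beta$, the random variable $R(\hat\beta)$ is the
function $R$ evaluated at $\hat\beta$.

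Let $V_n$ be a collection of $K$ nonempty proper subsets of $\{1,\dots,n\}$,
the validation sets. They may overlap and may differ in size. We take them to
be deterministic; if they are drawn independently of the data, condition on
them. For $v\in V_n$, let $\hat\beta_t^{(v)}$ minimize $\hat R_{v^c}$ over
$\B_t$. Ties may be broken by any measurable rule that uses only the
observations in $v^c$. The cross-validation curve is
\[
  \CV(t):=\frac1K\sum_{v\in V_n}\hat R_v\bigl(\hat\beta_t^{(v)}\bigr).
\]
In this average, observation $i$ has total weight
$w_i:=K^{-1}\sum_{v\ni i}|v|^{-1}$, and $\sum_iw_i=1$. The scheme $V_n$ enters
our bound only through the effective sample size
\begin{equation}
  \label{eq:N}
  N:=\min\Bigl\{\frac1{\max_i w_i},\ \min_{v\in V_n}|v^c|\Bigr\}.
\end{equation}

\subsection{The search set and the oracle}

Following \citet{HM17}, fix $a_n>0$ and put
\[
  \tmax:=\frac{\norm{Y}_2^2}{a_n},\qquad
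  \hat t\in\argmin_{0\le t\le\tmax}\CV(t).
\]
As they do, we take the minimizers $\hat t$ and $\hat\beta_{\hat t}$ to be well
defined and measurable. For a deterministic radius $t_n\ge0$, the linear oracle
$\beta_{t_n}$ minimizes $R$ over $\B_{t_n}$. The quantity to be bounded is the
excess risk
\[
  \Ex(\hat t,t_n):=R(\hat\beta_{\hat t})-R(\beta_{t_n}).
\]
It can be negative, because $\hat t$ may exceed $t_n$.

\section{Main results}
\label{sec:main}

We use the moment condition of \citet{HM17}. Recall the Orlicz norm
$\norm{\xi}_{\psi_q}:=\inf\{c>0:\E\exp(|\xi/c|^q)\le2\}$.

\begin{definition}
For $1\le q<\infty$, we write $(\mu_n)\in\F_q$ if there is a constant $C_q>0$,
not depending on $n$, with
\[
  \max_{0\le j,k\le p}
  \norm{\mathcal{Z}_j\mathcal{Z}_k-\E\mathcal{Z}_j\mathcal{Z}_k}_{\psi_q}\le C_q,
\]
and we set $M:=C_q$. We write $(\mu_n)\in\F_\infty$ if
$\max_j|\mathcal{Z}_j|\le C_\infty$ almost surely for such a constant, and we
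set $M:=2C_\infty^2$ and $1/q:=0$.
\end{definition}

With $L:=\log\{(p+1)(p+2)\}$, so that $1\le L\le4\log p$, define
\begin{equation}
  \label{eq:rho}
  \rho_n:=\begin{cases}
    3M\sqrt{L/N}, & L\le N,\\
    3M\sqrt{L^{1+1/q}/N}, & L>N.
  \end{cases}
\end{equation}

\begin{theorem}
\label{thm:main}
Let $(\mu_n)\in\F_q$ with $1\le q\le\infty$. For any $V_n$, any deterministic
$t_n,\tau\ge0$, and any $\delta>0$,
\[
  \P\bigl(\Ex(\hat t,t_n)>\delta\bigr)
  \le\frac{2(1+\tau)^2\rho_n}{\delta}+\P\bigl(\tmax\notin[t_n,\tau]\bigr).
\]
\end{theorem}

\begin{proof}[Proof sketch]
For all $t\le\tau$ we have $R(\hat\beta_t)\le\CV(t)+(1+\tau)^2\Delta$, where
$\Delta$ is the largest entrywise error of one sample covariance matrix. Let
$W=\CV(t_n)+(1+\tau)^2\Delta-R(\beta_{t_n})$. The inequality at $t=t_n$ shows
that $W\ge0$. At $t=\hat t$ it shows that $W$ dominates the excess risk when
$t_n\le\tmax\le\tau$. Finally $\E W\le2(1+\tau)^2\rho_n$, and Markov's
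inequality applies.
\end{proof}

The theorem of \citet{HM17} is phrased in terms of a nominal validation size
$c_n\in(0,n)$. They assume $|v|\asymp c_n$, and their proof takes the training
sets to have size $n-c_n$. The next condition gives names to the constants
involved.

\begin{condition}
\label{cond:size}
There is $\eta\in(0,1]$ such that $|v|\ge\eta c_n$ and $|v^c|\ge\eta(n-c_n)$
for all $v\in V_n$.
\end{condition}

Validation sets of common size $c_n$ have $\eta=1$. For $K$-fold
cross-validation with $c_n=\lfloor n/K\rfloor$, one can always take $\eta=1/2$.
Now let $C_q':=C_q(\log2)^{1/q-1}$ and, as in their paper,
\begin{gather*}
  \Omega_{n,1}:=\Bigl(1+\frac{2nC_q'}{a_n}\Bigr)^2\sqrt{(\log p)^{1+2/q}}\,
     \bigl(n^{-1/2}+c_n^{-1/2}+(n-c_n)^{-1/2}\bigr),\\
  \Omega_{n,2}:=(1+t_n)^2\sqrt{\frac{(\log p)^{1+2/q}}{n}},\qquad
  D_n:=\Bigl\{\tmax\le\frac{2nC_q'}{a_n}\Bigr\},\qquad
  E_n:=\{\tmax\ge t_n\}.
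\end{gather*}
They state that, when $a_nt_n=o(n)$,
\begin{equation}
  \label{eq:printed}
  \P\bigl(\Ex(\hat t,t_n)>\delta\bigr)\le
  \delta^{-1}(\Omega_{n,1}+\Omega_{n,2})+2\P(D_n^c)+\P(E_n^c),
\end{equation}
where the constants that multiply $\Omega_{n,1}$ and $\Omega_{n,2}$ have been
set to one at the end of the proof.

\begin{corollary}[The theorem of Homrighausen and McDonald]
\label{cor:HM}
Let $(\mu_n)\in\F_q$ and assume Condition~\ref{cond:size}. For all $a_n>0$,
$t_n\ge0$, and $\delta>0$,
\[
  \P\bigl(\Ex(\hat t,t_n)>\delta\bigr)\le
  \kappa\,\delta^{-1}\Omega_{n,1}+\P(D_n^c)+\P(E_n^c),
  \qquad
  \kappa:=\frac{24M}{\sqrt\eta\,(\log p)^{1/(2q)}}\le\frac{29M}{\sqrt\eta}.
\]
In particular, \eqref{eq:printed} holds exactly as printed whenever
$\kappa\le1$. For $q<\infty$ this is the case for all sufficiently large $p$.
\end{corollary}

\begin{remark}
\label{rem:constant}
A factor that depends on the scale of the data cannot be avoided in general.
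Fix $n$, $p$, and $V_n$, and let the coordinates of $\mathcal{Z}$ be
independent and uniform on $\{-s,s\}$ with $s\ge1$. We may take
$C_q=s^2/\log2$, $a_n=ns^2$, and $t_n=0$. Then $\tmax=1$, both $D_n$ and $E_n$
are certain, and $\Omega_{n,1},\Omega_{n,2}$ do not depend on $s$. With
probability $2^{-n(p+1)}$ every entry of the data equals $s$. In that event
each fit at radius $t\le1$ has coefficients summing to $t$, so
$\CV(t)=s^2(1-t)^2$ and $\hat t=1$. Since $R(\beta)=s^2(1+\norm{\beta}_2^2)$,
the excess risk is then at least $s^2/p$. Hence \eqref{eq:printed} fails at
$\delta=s^2/(2p)$ once $s$ is large.
\end{remark}

The term $c_n^{-1/2}$ makes $\Omega_{n,1}$ uninformative when the validation
sets stay small. Theorem~\ref{thm:main} has no such term. By $K$-fold
cross-validation we mean a partition of the sample into $K$ folds whose sizes
differ by at most one. Every such scheme has $N\ge n/3$, including the
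leave-one-out scheme $K=n$.

\begin{corollary}
\label{cor:kfold}
Let $(\mu_n)\in\F_q$, and use $K$-fold cross-validation with any
$K=K_n\in\{2,\dots,n\}$. Suppose that $B^{-1}\le\E\mathcal{Y}^2\le B$ for a
constant $B$, that $\log p=o(n)$, and that $a_nt_n=o(n)$. There is
$c=c(B,M)>0$ such that, for all large $n$ and all $\delta>0$,
\[
  \P\bigl(\Ex(\hat t,t_n)>\delta\bigr)\le
  \frac{21M}{\delta}\Bigl(1+\frac{2Bn}{a_n}\Bigr)^2\sqrt{\frac{\log p}{n}}
  +2e^{-cn}.
\]
For fixed $\delta$, this tends to zero if $n/a_n=o((n/\log p)^{1/4})$.
\end{corollary}

\begin{remark}
Write $r_n=(n/\log p)^{1/4}$. For any $t_n=o(r_n)$, the choice
$n/a_n=\sqrt{(1+t_n)r_n}$ meets both requirements on $a_n$. Thus the rate of
\citet{GR04} is attained for every $q\ge1$ and every $K$. The bounds on
$\E\mathcal{Y}^2$ serve only to locate $\tmax$. We state them separately
because $\F_q$ controls only centered products when $q<\infty$.
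\end{remark}

The same conclusions hold for the other two estimators considered by
\citet{HM17}.

\begin{corollary}
\label{cor:other}
Theorem~\ref{thm:main} and Corollaries~\ref{cor:HM} and~\ref{cor:kfold} hold
for the constrained square-root lasso \citep{BCW11}, which minimizes
$\norm{Y-\mathbb{X}\beta}_2$ over $\B_t$. They also hold for the group lasso
\citep{YL06}, in which $\B_t$ is replaced throughout by
$\{\beta:\sum_{g\in G}\sqrt{|g|}\,\norm{\beta_g}_2\le t\}$ for a partition $G$
of the predictors. No bound on the group sizes is needed.
\end{corollary}

\section{Discussion}
\label{sec:discussion}

Risk consistency of the cross-validated lasso does not require each validation
set to estimate risk accurately. Cross-validation cannot be more optimistic
than the training error at any radius, and at the oracle radius it is not too
pessimistic on average. These two facts suffice. This is why the size of a
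single fold drops out of the bound, and why leave-one-out cross-validation,
listed as open in the discussion of \citet{HM17}, needs no separate treatment.

Like the original, our bound grows with the upper end of the search interval
and is a slow-rate bound. It does not give the fast rates available for sparse
linear models. The argument is also tied to the constrained form
\eqref{eq:lasso}: for the penalized form, the inequality of
Lemma~\ref{lem:dominate} acquires a difference of penalties that would have to
be controlled separately.

\appendix
\section{Appendix}
\label{sec:appendix}

Section~\ref{sec:quad} expresses deviations of the risk through a covariance
matrix, Section~\ref{sec:lemmas} proves two lemmas, and
Section~\ref{sec:proofs} proves the theorem and its corollaries.

\subsection{Risks as quadratic forms}
\label{sec:quad}

Let $\xi_{i,jk}:=Z_{ij}Z_{ik}-\E Z_{ij}Z_{ik}$. For a probability vector
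$u\in\R^n$, put
\[
  \hat R_u(\beta):=\sum_{i}u_i(Y_i-X_i^\top\beta)^2,\qquad
  \Delta_u:=\max_{0\le j\le k\le p}\Bigl|\sum_{i}u_i\,\xi_{i,jk}\Bigr|.
\]
A set $S$ in a subscript stands for the uniform weights on $S$. Note that
$\hat R_w=K^{-1}\sum_{v}\hat R_v$. With $\gamma=(-1,\beta^\top)^\top$,
\begin{equation}
  \label{eq:quad}
  \bigl|\hat R_u(\beta)-R(\beta)\bigr|
  =\Bigl|\sum_{j,k}\gamma_j\gamma_k\sum_iu_i\,\xi_{i,jk}\Bigr|
  \le(1+\norm{\beta}_1)^2\Delta_u .
\end{equation}

\subsection{Supporting lemmas}
\label{sec:lemmas}

The first lemma is the observation of \citet{KR99} and \citet{Cor10}, written
for arbitrary validation sets.

\begin{lemma}
\label{lem:dominate}
For every data set and every $t\ge0$, $\hat R_w(\hat\beta_t)\le\CV(t)$.
\end{lemma}

\begin{proof}
Over $\B_t$, the vector $\hat\beta_t$ minimizes
$|v|\hat R_v+|v^c|\hat R_{v^c}$, while $\hat\beta_t^{(v)}$ minimizes the second
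summand. Hence $\hat R_v(\hat\beta_t)\le\hat R_v(\hat\beta_t^{(v)})$. Average
over $v$.
\end{proof}

\begin{lemma}
\label{lem:max}
Let $(\mu_n)\in\F_q$. If $u$ is a deterministic probability vector with
$\max_iu_i\le1/N$, then $\E\Delta_u\le\rho_n$.
\end{lemma}

\begin{proof}
Rescale so that $M=1$. Each $\xi=\xi_{i,jk}$ is centered and satisfies
$\E\exp(|\xi|^q)\le2$, or $|\xi|\le1$ if $q=\infty$. In both cases
$\E e^{|\xi|}\le e$; for finite $q$ this follows from $x\le x^q/q+1-1/q$ and
Jensen's inequality. Expanding the exponential,
\begin{equation}
  \label{eq:mgf}
  \E e^{s\xi}\le1+s^2\bigl(\E e^{|\xi|}-1\bigr)\le e^{2s^2},\qquad|s|\le1.
\end{equation}
There are $e^L/2$ pairs $j\le k$, and $\sum_iu_i^2\le1/N$. So for
$0<\lambda\le N$,
\[
  e^{\lambda\E\Delta_u}\le\E e^{\lambda\Delta_u}
  \le\sum_{j\le k}\sum_{\pm}\prod_i\E e^{\pm\lambda u_i\xi_{i,jk}}
  \le e^{L+2\lambda^2/N}.
\]
If $L\le N$, take $\lambda=\sqrt{LN}$ to get $\E\Delta_u\le3\sqrt{L/N}$.

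If $L>N$, take $\lambda=N$ to get $\E\Delta_u\le3L/N$. We also have
$\E\Delta_u\le\E\max_{j\le k}|\xi_{1,jk}|\le L^{1/q}$. The last step is trivial
for $q=\infty$, and otherwise it is Jensen's inequality applied to
$\E\exp(\max_{j\le k}|\xi_{1,jk}|^q)\le e^L$. The geometric mean of the two
bounds is at most $\rho_n$.
\end{proof}

\subsection{Proofs of the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $t_n\le\tau$, since otherwise the last probability is one. Write
$A=(1+\tau)^2$. By \eqref{eq:quad} and Lemma~\ref{lem:dominate},
\begin{equation}
  \label{eq:key}
  R(\hat\beta_t)\le\CV(t)+A\Delta_w\qquad\text{for all }t\in[0,\tau].
\end{equation}
Define
\[
  W:=\CV(t_n)+A\Delta_w-R(\beta_{t_n}).
\]
Taking $t=t_n$ in \eqref{eq:key} gives
$W\ge R(\hat\beta_{t_n})-R(\beta_{t_n})\ge0$. On the event
$t_n\le\tmax\le\tau$ we have $\hat t\le\tau$ and $\CV(\hat t)\le\CV(t_n)$, so
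taking $t=\hat t$ gives $\Ex(\hat t,t_n)\le W$. By Markov's inequality, it
remains to show that $\E W\le2A\rho_n$.

By \eqref{eq:N}, Lemma~\ref{lem:max} applies to $w$ and to the uniform weights
on each $v^c$. Fix $v\in V_n$ and write $b=\hat\beta_{t_n}^{(v)}$. Using in turn
the independence of $b$ from the observations in $v$, the bound
\eqref{eq:quad}, and the minimality of $b$,
\[
  \E\hat R_v(b)=\E R(b)\le\E\hat R_{v^c}(b)+A\rho_n
  \le\E\hat R_{v^c}(\beta_{t_n})+A\rho_n=R(\beta_{t_n})+A\rho_n .
\]
Average over $v$ and add $A\,\E\Delta_w\le A\rho_n$ to obtain
$\E W\le2A\rho_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HM}]
Since $w_i\le1/\min_v|v|$, Condition~\ref{cond:size} gives
$N\ge\eta\min\{c_n,n-c_n\}$. Since $1\le L\le4\log p$,
\[
  2\rho_n\le24M\sqrt{(\log p)^{1+1/q}/N}
  \le\kappa\sqrt{(\log p)^{1+2/q}}\,\bigl(c_n^{-1/2}+(n-c_n)^{-1/2}\bigr).
\]
Apply Theorem~\ref{thm:main} with $\tau=2nC_q'/a_n$, for which
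$\{\tmax\notin[t_n,\tau]\}=D_n^c\cup E_n^c$. The bound on $\kappa$ follows from
$24/\sqrt{\log2}<29$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kfold}]
Here $w_i\le1/(K\lfloor n/K\rfloor)\le2/n$ and
$|v^c|\ge\lfloor n/2\rfloor\ge n/3$, so $N\ge n/3$. For large $n$ we have
$L\le N$, and thus $2\rho_n\le21M\sqrt{(\log p)/n}$.

Take $\tau=2Bn/a_n$. For large $n$ we also have $a_nt_n/n\le1/(2B)$. Then
$\tmax\notin[t_n,\tau]$ implies
$\bigl|n^{-1}\norm{Y}_2^2-\E\mathcal{Y}^2\bigr|>1/(2B)$. By \eqref{eq:mgf}
applied to $\xi_{i,00}/M$ and Chernoff's bound, this has probability at most
$2e^{-cn}$, where $c=\max_{0\le s\le1}\{s/(2BM)-2s^2\}>0$. Now apply
Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:other}]
The constrained square-root lasso has the same minimizers as \eqref{eq:lasso}.
For the group lasso, note that the proofs above use only that $\B_t$ is a
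deterministic, nonempty, compact subset of $\{\beta:\norm{\beta}_1\le t\}$. The
group constraint set has this property because
$\norm{\beta_g}_1\le\sqrt{|g|}\,\norm{\beta_g}_2$.
\end{proof}

\end{document}
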